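# Pinned distances in Cartesian products over $\mathbb F_p$ by two dimension counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petridis proved that for every $A\subseteq\mathbb F_p$, some point of $A\times A$ determines $\Omega(\min\{p,|A|^{3/2}\})$ algebraic distances to $A\times A$. We give a self-contained proof of about one page, with explicit constants. It uses no incidence theorem, no form of Bézout's theorem, no resultants and no factorization into irreducibles.

## 1. Introduction

Let $p$ be an odd prime. For $A\subseteq\mathbb F_p$ and $a,b\in\mathbb F_p$, write
$$
\Delta_{(a,b)}(A\times A)=\{(a-c)^2+(b-d)^2: c,d\in A\}.
$$

**Theorem.** *Let $A\subseteq\mathbb F_p$ be nonempty. For every $b\in\mathbb F_p$ there is an $a\in A$ such that*
$$
|\Delta_{(a,b)}(A\times A)|\ \ge\ \min\Big\{\frac p4,\ \frac{|A|^{3/2}}{21}\Big\}.
$$

Taking any $b\in A$ gives Petridis's theorem [P, Theorem 1.1] at full strength.

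### Previous work

Petridis's proof bounds the number of isosceles triangles using Rudnev's point–plane incidence theorem [R]. That theorem, including de Zeeuw's short proof of it [Z], rests on the ruled-surface methods of Guth and Katz [GK].

Petridis also observed that a Szemerédi–Trotter theorem over $\mathbb F_p$ would give his result, and its analogue for general planar sets, by the bisector argument of Bourgain, Katz and Tao [BKT]. In 2026, Lewko [L] and, independently, Miao and Xie [MX] proved such a theorem: $m$ points and $n$ lines in $\mathbb F_p^2$ have
$$
O\big((mn)^{2/3}+m+n+mn/p\big)
$$
incidences. Lewko's argument is elementary, and it gives the simplest previous route to Petridis's theorem that I know of.

Stronger conclusions are known in some settings, by heavier methods. A set $X\subseteq\mathbb F_p^2$ with $|X|\ge p^{5/4}$ has $\Omega(p)$ pinned distances [MPPRS]. If $p\equiv3\pmod 4$ and $|X|\le p$, then $X$ has $\Omega(|X|/\log(2|X|))$ unpinned distances [PSTX].

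### What is new

The contribution here is the proof, and no new exponent is claimed.

We use Lewko's auxiliary polynomial with a slope variable. Steps 1 and 2 below, and the degree bound that ends Step 5, are adapted from [L]. The main work in [L] is then to bound the multiplicities of this polynomial, using squarefree factorization and a Bézout-type inequality.

Steps 3 and 4 replace all of that work. Counting monomials shows that the auxiliary polynomial satisfies a linear differential equation of small order, and a solution with zero initial data at a nonsingular point must vanish. Counting monomial multiples of derivatives is the "shifted partial derivatives" idea of algebraic complexity theory [K, KKPS]. To my knowledge, its use in this problem is new.

The proof relies on two facts:

- A homogeneous linear system with more unknowns than equations has a nonzero solution.
- A nonzero polynomial in one variable over an integral domain has no more roots than its degree.

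All derivatives, and all identities between polynomials, are formal.

## 2. Proof of the theorem

Fix $b$ and put
$$
n=|A|,\qquad k=\lceil n/2\rceil,\qquad M=\max_{a\in A}|\Delta_{(a,b)}(A\times A)|.
$$
Thus $2k-1\le n\le 2k$. Consider the set
$$
E=\{(2c,\ c^2+(b-d)^2):c,d\in A\}\subseteq\mathbb F_p^2 .
$$
It has two properties.

**(i)** *$E$ has at least $k$ points on each of $n$ vertical lines.* This holds because $p$ is odd and squaring is at most two-to-one.

**(ii)** *For each $a\in A$, at most $M$ lines of slope $a$ meet $E$.* Indeed, the line of slope $a$ through the point $(u,v)\in E$ given by $c,d$ has intercept
$$
v-au=(a-c)^2+(b-d)^2-a^2 .
$$

Together these give $k\le M$. Suppose that the theorem fails. Then $n^3>441M^2$ and $k^3\ge n^3/8$, so we have
$$
4M<p\qquad\text{and}\qquad 54M^2<k^3. \tag{1}
$$

### Step 1. An auxiliary polynomial

*There is a nonzero $F\in\mathbb F_p[x,y,t]$, of total degree less than $4M$ in $x,y$ and of degree less than $k$ in $t$, such that*
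$$
F(x,ax+h,a)=0 \tag{2}
$$
*for every line $y=ax+h$ with $a\in A$ that meets $E$.*

By (ii) there are at most $nM\le 2kM$ such lines. Each imposes $4M$ homogeneous linear equations on the coefficients of $F$, giving at most $8kM^2$ equations in all. The number of coefficients is $k\binom{4M+1}{2}>8kM^2$, so a nonzero solution exists.

### Step 2. Zero initial data

For $e=(u,v)\in E$ and $G\in\mathbb F_p[x,y,t]$, write
$$
G_e(z,t)=G(u+z,\ v+tz,\ t).
$$

*For every $e\in E$, the polynomial $F_e$ is divisible by $z^k$.*

Each new factor $t$ introduced by the substitution comes with a factor $z$. Hence, for $j<k$, the coefficient of $z^j$ in $F_e$ is a polynomial in $t$ of degree at most $k-1+j\le 2k-2<n$. By (2), $F_e(z,a)=0$ for every $a\in A$. So this coefficient has $n$ roots and is zero.

### Step 3. A differential equation

Let $D=\partial_x+t\,\partial_y$, and consider the list of $k^4$ polynomials
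$$
x^\alpha y^\beta t^\gamma\, D^jF,\qquad 0\le \alpha,\beta,\gamma,j<k .
$$
The operator $D$ does not raise the total degree in $x,y$, and it raises the degree in $t$ by at most one. So each polynomial in the list has total degree at most $4M+2k-3\le 6M-3$ in $x,y$, and degree less than $3k$ in $t$. By (1), they all lie in a space of dimension
$$
3k\binom{6M-1}{2}<54kM^2<k^4 .
$$
They are therefore linearly dependent over $\mathbb F_p$. Grouping the terms of a dependence by $j$ gives
$$
\sum_{j=0}^{r}Q_j\,D^jF=0,\qquad r<k,\quad Q_r\ne0, \tag{3}
$$
where each $Q_j\in\mathbb F_p[x,y,t]$ has degree less than $k$ in each variable.

### Step 4. Uniqueness of solutions

*If $e=(u,v)\in E$ and $Q_r(u,v,t)\neq0$ in $\mathbb F_p[t]$, then $F_e=0$.*

The chain rule gives $(DG)_e=\partial_zG_e$ for every $G$, so (3) becomes
$$
\sum_{j=0}^r (Q_j)_e\,\partial_z^{\,j}F_e=0. \tag{4}
$$
Suppose that $F_e\ne0$, and let $g(t)z^m$ be its lowest nonzero term in $z$. By Step 2 and (1), we have $r<k\le m<4M<p$. The terms of (4) with $j<r$ are divisible by $z^{m-r+1}$. Hence the coefficient of $z^{m-r}$ on the left of (4) is
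$$
m(m-1)\cdots(m-r+1)\;Q_r(u,v,t)\,g(t).
$$
This is nonzero because $r<m<p$, contradicting (4).

### Step 5. Too many roots

Since $\deg_xQ_r<k$, we have $Q_r(u,y,t)\neq0$ for at least $n-(k-1)\ge k$ of the vertical lines $x=u$ in (i). Since $\deg_yQ_r<k$, each of these lines contains a point $(u,v)\in E$ with $Q_r(u,v,t)\ne0$. By Step 4, there are thus $k$ points $(u_i,v_i)$, with distinct $u_i$, such that
$$
F(u_i+z,\ v_i+tz,\ t)=0 .
$$
Substituting $z=x-u_i$ and $t=(y-v_i)/(x-u_i)$ gives
$$
F\Big(x,\ y,\ \frac{y-v_i}{x-u_i}\Big)=0,\qquad i=1,\dots,k .
$$
So $F$, viewed as a polynomial in $t$ over $\mathbb F_p(x,y)$, has $k$ distinct roots. But $F$ is nonzero and has degree less than $k$ in $t$. This contradiction proves the theorem. $\qquad\blacksquare$

## 3. Comparison and remarks

**Comparison with earlier proofs.** Relative to [P], the proof removes the point–plane theorem and the algebraic geometry behind it. It also removes the count of isosceles triangles, the Cauchy–Schwarz step, the analysis of collinear points, and the passage to a subset when $|A|>p^{2/3}$.

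The closest competitor is obtained by applying Lewko's argument directly to the points and lines in (i) and (ii). This avoids bisectors and also gives the theorem for every $b$, up to constants. Even in this special case, that argument needs the following after Steps 1 and 2 (see [L, Sections 3 and 4]):

1. Replace $F$ by its squarefree part, using unique factorization in three variables.
2. Show by Gauss's lemma that $F$ remains squarefree over $\mathbb F_p(t)$.
3. Remove the factors that are constant in the direction $(1,t)$, and prove that what remains is coprime to its derivative.
4. Prove a Bézout-type inequality, with multiplicities, for this coprime pair.

The proof in [MX] likewise uses irreducible factors and coprimality, followed by a Sylvester resultant. Here items 1–4 are replaced by one count of monomials (Step 3) and the inspection of one coefficient (Step 4). Any nonzero solution $F$ of the linear system in Step 1 works without modification.

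**Where the two bounds come from.** The exponent $3/2$ comes from comparing $k^4$ with $54kM^2$ in Step 3. The condition $4M<p$ is used only in Step 4, to ensure that $m(m-1)\cdots(m-r+1)\neq0$. The theorem and its proof therefore hold for finite subsets of any field of odd characteristic $p$. In characteristic zero they hold with the term $p/4$ omitted.

**A sum–product bound.** Steps 1–5 use only properties (i) and (ii). These also hold for $E=(-A)\times A$ with $M=\max_{a\in A}|A+aA|$. Hence some $a\in A$ satisfies
$$
|A+aA|\ge\min\{p/4,\ |A|^{3/2}/21\}.
$$
This recovers the bound $|A+AA|=\Omega(\min\{p,|A|^{3/2}\})$ of Roche-Newton, Rudnev and Shkredov [RRS].
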